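\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\tR}{\widetilde{\mathcal{R}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\Res}{\mathop{\mathrm{Res}}\nolimits}
\newcommand{\pf}{\noindent{\sf Proof.} }
\newcommand{\qed}{\hfill\mbox{$\square$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large\bf Completeness of the Bethe Ansatz\\ for the Exclusion Process on a Ring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let a particle on a ring of $L$ sites jump to the right with rate $1$ and to the
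left with rate $q$. Its generator has a basis of eigenfunctions $z^x$, where
$z^L=1$, with eigenvalues $z+q/z-1-q$.

The Bethe ansatz extends these formulas to $N$ particles which may not share a
site, that is, to the asymmetric simple exclusion process, see [GS, GM]. Put
$z_i=(qu_i-1)/(u_i-1)$. The function
\begin{equation}\label{bethefn}
\sum_{\sigma\in S_N}\ \prod_{i<j}
\frac{u_{\sigma(j)}-qu_{\sigma(i)}}{u_{\sigma(j)}-u_{\sigma(i)}}\
\prod_{i=1}^N z_{\sigma(i)}^{\,x_i}
\end{equation}
of the positions $x_1<\dots<x_N$ satisfies the eigenvalue equation if
\begin{equation}\label{bethe0}
z_i^L=\prod_{j\ne i}\frac{qu_i-u_j}{u_i-qu_j}\,,\qquad i=1,\dots,N.
\end{equation}
The completeness problem asks whether the whole spectral decomposition of the
generator arises in this way. Taken literally, it does not.

{\bf Example.} Let $L=4$, $N=2$. On the functions which change sign under
rotation by one site, the generator acts by the matrix
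$$
\begin{pmatrix}-(1+q)&1-q\\ -2(1-q)&-2(1+q)\end{pmatrix}.
$$
For $q=(9-4\sqrt2)/7$ this is a Jordan block, so there is no basis of
eigenfunctions.

{\bf Example.} Let $L=8$, $N=3$, and let $q\approx0.664$ satisfy
$q^6(1+q-q^2)=q^2+q-1$. One of the eigenfunctions corresponds to the roots
$1,\ 1/q,\ 1/(1+q)$, see Section~\ref{singular}. Here $z_1=\infty$ and $z_2=0$,
and neither (\ref{bethefn}) nor (\ref{bethe0}) makes sense.

We solve the completeness problem for all $L$, $N$ and all positive $q\ne1$.
Write (\ref{bethe0}) as an equation for monic polynomials $Q=\prod(u-u_i)$ and
$P$ of degrees $N$ and $L-N$,
$$
Q(u)P(u/q)-q^NQ(u/q)P(u)=(q^{N-L}-1)(u-1)^L .
$$
This equation has exactly $\binom LN-1$ solutions, counted with multiplicity.
The function (\ref{bethefn}), suitably normalized, is finite and nonzero at
every solution. Its values, its derivatives at the multiple solutions, and the
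constant function form a basis of generalized eigenfunctions.

Brattain, Do and Saenz [BDS], following Langlands and Saint-Aubin [LS], obtained
completeness for $q$ outside a finite set depending on $L$ and $N$. For generic
inhomogeneous chains see [TV]. For the limiting cases, which we do not treat, see
[GK, IM] ($q=0$) and [MTV1] ($q=1$). The polynomial form of the Bethe equations is
known, see [PS, P]. The idea of treating its solutions as a fiber of a Wronski
map, and of specializing from the inhomogeneous chain, is due to Mukhin, Tarasov
and Varchenko [MTV1, MTV2]; for the trigonometric Wronski map cf.\ [RTV]. For the
exclusion process this map is not finite, and one solution is lost at infinity.
We account for that solution, and we show that the Bethe functions themselves
survive at all the others.

Sections~\ref{process} -- \ref{wave} introduce the generator, the Bethe equations
and the wave functions. Completeness is stated in Theorem~\ref{main}, and
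Section~\ref{proofs} contains the proofs. Section~\ref{singular} justifies the
second example.

\section{The exclusion process}\label{process}

Fix integers $1\le N<L$ and put $M=L-N$. Fix a real number $q>0$, $q\neq1$, and a
complex number $\ka$, the {\it twist}, such that
\begin{equation}\label{twist}
\ka\notin\{0,\,q,\,q^2,\dots,q^L\}.
\end{equation}
The value $\ka=1$ is allowed, and it is the one of main interest.

\subsection{The generator}

A {\it configuration} is a sequence of integers $x_1<\dots<x_N<x_1+L$. Let $V$ be
the space of functions on configurations such that
$$
g(x_2,\dots,x_N,x_1+L)=\ka\, g(x_1,\dots,x_N).
$$
Such a function is determined by its values for $1\le x_1<\dots<x_N\le L$, so
$\dim V=\binom LN$. From now on an index $x$ runs over these $\binom LN$
configurations. Define
$$
\G g(x)=\sum_i\bigl(g(x+e_i)-g(x)\bigr)+q\sum_i\bigl(g(x-e_i)-g(x)\bigr),
$$
where a term is omitted if $x\pm e_i$ is not a configuration. For $\ka=1$ this is
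the generator of the exclusion process. The process is irreducible, so $0$ is a
simple root of the characteristic polynomial of $\G$. For other $\ka$ the operator
$\G$ also keeps track of the current through one bond.

\subsection{The transfer matrix}

Consider the six-vertex model with the following weights. A vertex is described
by $(i,j;i',j')\in\{0,1\}^4$, where $i,i'$ are the states of its left and right
edges, and $j,j'$ are the incoming and outgoing states of the site:
$$
\begin{array}{lll}
(0,0;0,0):\ v-a,&\quad(1,0;1,0):\ qv-a,&\quad(1,0;0,1):\ (1-q)v,\\[2pt]
(1,1;1,1):\ v-a,&\quad(0,1;0,1):\ v-a/q,&\quad(0,1;1,0):\ (1-q)a/q.
\end{array}
$$
Take a row of $L$ vertices with parameters $a_1,\dots,a_L$. Fixing the states of
its left and right ends to be $(0,0)$, $(1,0)$, $(1,1)$ gives operators $A(v)$,
$B(v)$, $D(v)$ on $(\C^2)^{\otimes L}$. Identify $g\in V$ with
$\sum_xg(x)|x\rangle$, where $|x\rangle$ has the sites $x_1,\dots,x_N$ occupied.
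The {\it transfer matrix} is the operator
$$
T(v)=q^N\bigl(\ka A(v)+D(v)\bigr)
$$
on $V$. By the Yang--Baxter equation the operators $T(v)$ commute [KBI].

Let $a_1=\dots=a_L=1$ and $\epsilon=(qv-1)/(v-1)$. After division by $v-1$ the
three columns of weights become $1,1$; $\epsilon,\epsilon/q$; and
$1-\epsilon,1-\epsilon/q$. For $\epsilon=0$ every particle moves one step. To first
order in $\epsilon$, at most one particle makes an extra step or stays behind.
Hence
\begin{equation}\label{TG}
T(v)=\ka q^N(v-1)^L\,\mathsf S\,\Bigl(1+\frac{\epsilon}{q}\,\G+O(\epsilon^2)\Bigr),
\end{equation}
where $\mathsf Sg(x)=g(x_1-1,\dots,x_N-1)$. In particular, $\G$ commutes with
$T(v)$.

\section{Bethe equations}\label{equations}

\subsection{The Wronskian}

Let
$$
Q(u)=\sum_{k=0}^NQ_ku^k=\prod_{i=1}^N(u-u_i),\qquad P(u)=\sum_{l=0}^MP_lu^l
$$
be monic polynomials with indeterminate coefficients. Let $\R$ be the ring of
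polynomials in these $L$ coefficients. Put $\gamma=\ka q^{-M}-1\ne0$ and define
$\ph,\tau\in\R[u]$ by
\begin{align}
\gamma\,\ph(u)&=\ka\,Q(u)P(u/q)-q^NQ(u/q)P(u),\label{wr}\\
\gamma\,\tau(u)&=\ka^2Q(qu)P(u/q)-q^{2N}Q(u/q)P(qu).\nonumber
\end{align}
The polynomial $\ph$ is monic of degree $L$. Substitution gives Baxter's relation
\begin{equation}\label{TQ}
\tau(u)Q(u)=\ka\,\ph(u)Q(qu)+q^N\ph(qu)Q(u/q).
\end{equation}
If the roots $u_i$ are nonzero, then setting $u=u_i$ in (\ref{TQ}) gives the
{\it Bethe equations}
\begin{equation}\label{bethe}
\ph(qu_i)\prod_{j\ne i}(u_i-qu_j)=\ka\,\ph(u_i)\prod_{j\ne i}(qu_i-u_j),
\qquad i=1,\dots,N.
\end{equation}
Setting $u=0$ and $u=u_i$ in (\ref{wr}) gives
\begin{equation}\label{values}
\gamma\,\ph(0)=(\ka-q^N)Q_0P_0,\qquad\quad \prod_{i=1}^N\ph(u_i)=\Delta\,U,
\end{equation}
where $\Delta,U\in\R$ are defined by
$$
\Delta=\prod_{i\ne j}(u_i-qu_j),\qquad
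U=\Bigl(\frac{q-1}{\gamma}\Bigr)^N\prod_{i=1}^Nu_iP(u_i).
$$

\subsection{Solutions}

\begin{definition}
A solution is a pair $s=(Q,P)$ of monic complex polynomials of degrees $N,M$ for
which $\ph(u)=(u-1)^L$. Let $\Oo$ be the quotient of $\R$ by the coefficients of
$\ph(u)-(u-1)^L$. The multiplicity $m(s)$ is the dimension of the local ring of
$\Oo$ at $s$. A solution is singular if $Q(1)=0$.
\end{definition}

\begin{lemma}\label{unit}
The elements $Q_0$ and $U$ are invertible in $\Oo$.
\end{lemma}
\pf It suffices to see that they vanish at no solution. By (\ref{values}),
$Q_0\ne0$. If $b$ is a common root of $Q$ and $P$, then $\ph(b)=\ph(qb)=0$ by
(\ref{wr}). Thus $b=qb=1$, which is impossible. \qed

\medskip
Call $\{u_1,\dots,u_N\}$ an {\it admissible set} if the $u_i$ are distinct, differ
from $0,1,1/q$, and satisfy (\ref{bethe}) with $\ph=(u-1)^L$. These are the
solutions of the Bethe equations in the traditional sense.

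\begin{proposition}\label{dictionary}
Passing to the roots of $Q$ is a bijection from the nonsingular solutions for
which $Q$ has simple roots to the admissible sets.
\end{proposition}
The proof is given in Section~\ref{pfdict}.

\section{Wave functions}\label{wave}

\subsection{The inhomogeneous chain}

Put $f(u,v)=(v-qu)/(v-u)$ and
\begin{equation}\label{W}
W_x=\sum_{\sigma\in S_N}\ \prod_{i<j}f(u_{\sigma(i)},u_{\sigma(j)})\
\prod_{i=1}^N\Bigl(\,\prod_{k<x_i}(qu_{\sigma(i)}-a_k)
\prod_{k>x_i}(u_{\sigma(i)}-a_k)\Bigr),
\end{equation}
where $1\le k\le L$. This is a polynomial in $u_1,\dots,u_N,a_1,\dots,a_L$,
symmetric in the $u_i$. Let $W=\sum_xW_x|x\rangle$. We use the following standard
form of the algebraic Bethe ansatz, see [KBI, Chapter VII], and [BP] for the
stochastic gauge.

\begin{theorem}\label{aba}
$(i)$ We have
$$
B(u_1)\cdots B(u_N)|\varnothing\rangle=
q^{-N(N-1)/2}(1-q)^Nu_1\cdots u_N\,W .
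$$
$(ii)$ Let $\ph(u)=\prod_k(u-a_k)$, and let $u_1,\dots,u_N$ be distinct nonzero
numbers satisfying $(\ref{bethe})$. Then $T(v)W=\tau(v)W$, where $\tau$ is
determined by $(\ref{TQ})$.
\end{theorem}

In our normalization the relations behind this theorem are $[B(u),B(v)]=0$ and
\begin{align*}
qA(v)B(u)&=\frac{qv-u}{v-u}\,B(u)A(v)+\frac{(1-q)u}{v-u}\,B(v)A(u),\\
qD(v)B(u)&=\frac{v-qu}{v-u}\,B(u)D(v)-\frac{(1-q)u}{v-u}\,B(v)D(u).
\end{align*}

\subsection{The wave function of a solution}

Let $\tR$ be the quotient of $\R[a_1,\dots,a_L]$ by the coefficients of
$\prod_k(u-a_k)-\ph(u)$. It is a free $\R$-module of rank $L!$, so $\Delta$ is not
a zero divisor in it. We regard $W_x$ as an element of $\tR$. Setting all $a_k=1$
defines a homomorphism $\tR\to\Oo$.

\begin{theorem}\label{regular}
Each $W_x$ is divisible by $\Delta$ in $\tR$.
\end{theorem}
The proof is given in Section~\ref{pfreg}. By (\ref{values}) the rational
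function
$$
F_x=W_x\Big/\prod_{i=1}^N\ph(u_i)
$$
equals $(W_x/\Delta)\,U^{-1}$. Together with Lemma~\ref{unit} this justifies the
following definition.

\begin{definition}
Let $\psi_x\in\Oo$ be the image of $F_x$. The wave function is
$\psi=\sum_x|x\rangle\otimes\psi_x\in V\otimes\Oo$.
\end{definition}

At a nonsingular solution $s$, the value $\psi(s)\in V$ is the Bethe function
(\ref{bethefn}) divided by $\prod_i(qu_i-1)$. At a singular solution it is the
limit of $\sum_xF_x|x\rangle$ along nearby solutions for the inhomogeneous chain.
Theorem~\ref{regular} says that this limit exists and does not depend on the
direction. For other ways to regularize singular solutions see [NW].

\section{The main theorem}\label{mainsec}

The result of Brattain, Do and Saenz reads as follows. It is not used in our
proofs.

\begin{theorem}[{[BDS]}]
Let $\ka=1$. For given $L,N$ and all but finitely many $q$, the Bethe ansatz
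yields a basis of eigenfunctions of $\G$.
\end{theorem}

Our theorem has no exceptional values of $q$. In this section all $a_k$ are equal
to $1$.

\begin{theorem}\label{main}
Let $q>0$, $q\ne1$, $1\le N<L$, and let $\ka$ satisfy $(\ref{twist})$.

$(i)$ The coefficients of $\tau(v)$ generate the algebra $\Oo$, and $\tau(1/q)$ is
invertible in $\Oo$. We have $T(v)\psi=\tau(v)\psi$ and $\G\psi=\E\psi$, where
\begin{equation}\label{energy}
\E=\frac{1-q}{q}\ \frac{d}{dv}\log\frac{\tau(v)}{(v-1)^L}\,\Big|_{v=1/q}.
\end{equation}

$(ii)$ If $\ka\ne1$, then $\dim\Oo=\binom LN$ and the elements $\psi_x$ form a
basis of $\Oo$.

$(iii)$ If $\ka=1$, then $\dim\Oo=\binom LN-1$, the elements $\psi_x$ span $\Oo$,
and the only linear relation among them is $\sum_x\psi_x=0$.
\end{theorem}

At a nonsingular solution, (\ref{TQ}) turns (\ref{energy}) into the usual formula
$\E=\sum_i(z_i+q/z_i-1-q)$.

\begin{corollary}\label{cor}
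Let $\ka=1$.

$(i)$ For every solution $s$, the function $\psi(s)$ is nonzero and is an
eigenfunction of $\G$ and of all $T(v)$. Different solutions give different
eigenvalues $\tau(v)$.

$(ii)$ Every common eigenfunction of the operators $T(v)$ is either constant or
proportional to some $\psi(s)$.

$(iii)$ For each solution $s$, let $\eta$ run over a basis of linear functionals
on the local ring of $\Oo$ at $s$. The functions $x\mapsto\eta(\psi_x)$ are
generalized eigenfunctions of $\G$ with eigenvalue $\E(s)$. Taken over all $s$,
they form a basis of $V$ together with the constant function. In particular,
$$
\det(t-\G)=t\,\prod_s\bigl(t-\E(s)\bigr)^{m(s)} .
$$
For $\ka\ne1$ the same holds without the constant function and the factor $t$.
\end{corollary}

The functionals in $(iii)$ are combinations of partial derivatives at $s$. The
constant function is the Bethe function (\ref{bethefn}) with all $u_i=0$. We make
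no claim for the twists excluded in (\ref{twist}).

We first prove that the $\psi_x$ span $\Oo$ and then count solutions. The case
$\ka=1$ is obtained from the case $\ka\ne1$ by a limit.

\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{regular}}\label{pfreg}

\begin{lemma}\label{bertini}
Let $Q$ have distinct nonzero roots. Then for a generic monic $P$ of degree $M$
the polynomial $\ph$ has simple roots.
\end{lemma}
\pf As $P$ runs over all polynomials of degree at most $M$, the right hand side
of (\ref{wr}) runs over a linear system. By Bertini's theorem, a multiple root of
its generic member is a multiple root of every member. The choices $P=1$ and
$P=u$ give the members
$$
g_0=\ka Q(u)-q^NQ(u/q),\qquad g_1=u\bigl(\ka q^{-1}Q(u)-q^NQ(u/q)\bigr).
$$
We have $g_0(0)=(\ka-q^N)Q_0\ne0$. A common multiple root $b\ne0$ of $g_0$ and
$g_1$ would be a multiple root of $g_0-g_1/u=\ka(1-q^{-1})Q$. \qed

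\begin{lemma}\label{dense}
Let $Y\in\tR$.

$(i)$ If $Y$ vanishes at all points over a dense Zariski open set of pairs
$(Q,P)$, then $Y=0$.

$(ii)$ If $Y$ vanishes at all points where the $u_i$ are distinct and nonzero and
$\Delta=0$, then $Y$ is divisible by $\Delta$.
\end{lemma}
\pf Expand $Y$ in a basis of $\tR$ over $\R$. Over a pair for which $\ph$ has
simple roots, the fiber of $\tR$ has dimension $L!$ and has $L!$ points, so it is
reduced. If $Y$ vanishes at these points, then all coefficients of the expansion
vanish at the pair. With Lemma~\ref{bertini} this proves $(i)$.

In case $(ii)$ the same argument shows that the coefficients vanish on a dense
subset of the hypersurface $\Delta=0$. The linear factors $u_i-qu_j$ are pairwise
non-proportional, so $\Delta$ is square-free in $\R$. Hence it divides the
coefficients. \qed

\medskip
\noindent{\sf Proof of Theorem~\ref{regular}.} Consider a point at which the
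roots of $Q$ are distinct and $u_i=qu_j$ for some $i\ne j$. Then
$Q(u_i)=Q(u_i/q)=0$, so $\ph(u_i)=0$ by (\ref{wr}). Thus $u_i=qu_j=a_k$ for some
$k$.

Every term of (\ref{W}) vanishes at this point. If $u_j$ precedes $u_i$ in the
term, then it contains the factor $f(u_j,u_i)=0$. Otherwise $u_i$ and $u_j$ are
attached to sites $y<y'$ respectively. The term contains $u_i-a_k$ if $k>y$, and
it contains $qu_j-a_k$ if $k<y'$. One of these inequalities holds. Now apply
Lemma~\ref{dense}$(ii)$. \qed

\subsection{Two summation formulas}

The next lemma will show that $\psi$ vanishes nowhere. It is a relative of the
symmetrization identity of [TW] and of the formulas for partial domain wall
partition functions [FW].

\begin{lemma}\label{sums}
Let $\ph(u)=\prod_k(u-a_k)$. Let $u_1,\dots,u_N$ be distinct, satisfy
$(\ref{bethe})$, and let $\Delta\prod_i\ph(u_i)\ne0$. Then
\begin{align}
(q-1)^Nu_1\cdots u_N\sum_xF_x&=\prod_{k=0}^{N-1}(\ka-q^k),\label{sum1}\\
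(q-1)^N\sum_x\Bigl(\,\prod_{i=1}^Nq^{-x_i}a_{x_i}\Bigr)F_x
&=\prod_{k=0}^{N-1}(\ka q^{k-L}-1).\label{sum2}
\end{align}
\end{lemma}
\pf For symmetric functions $Y$ and $Z$ of $m$ and $n$ variables, define the
shuffle product
$$
(Y*Z)(u_1,\dots,u_{m+n})=\sum_{|S|=n}Y(u_{S^c})\,Z(u_S)
\prod_{i\notin S,\ j\in S}f(u_i,u_j).
$$
It is associative, and its unit $\mathbf 1$ is the constant $1$ in no variables.
We have $F_x=w_{x_1}*\dots*w_{x_N}$, where
$$
w_k(u)=\frac{d_{k-1}(u)}{u-a_k},\qquad d_k(u)=\prod_{l=1}^k\frac{qu-a_l}{u-a_l}.
$$
For a function $d$ of one variable, put $d^{(n)}=d(u_1)\cdots d(u_n)$ and
introduce the formal sums
$$
e(d)=\sum_{n\ge0}d^{(n)},\qquad e'(d)=\sum_{n\ge0}q^{n(n-1)/2}d^{(n)}.
$$
It is classical that $1^{(m)}*1^{(n)}=\binom{m+n}{n}_q\,1^{(m+n)}$, see
[M, Chapter III.1]. Hence the $q$-binomial theorem gives
$e'(-1)*e(1)=e(-1)*e'(1)=\mathbf 1$.

Let $r(u)=(qu-a)/(u-a)$. Then
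$$
r^{(n)}-1^{(n)}=1^{(n-1)}*(r-1),\qquad
(r/q)^{(n)}-1^{(n)}=q^{1-n}\,1^{(n-1)}*(r/q-1).
$$
Indeed, in each identity the two sides are rational functions of $a$, bounded at
infinity, with the same simple poles $a=u_j$ and the same residues. Both sides of
the first identity vanish at $a=\infty$, and both sides of the second vanish at
$a=0$.

Put $a=a_k$ and multiply the two identities by $d_{k-1}^{(n)}$ and
$(q^{1-k}d_{k-1})^{(n)}$ respectively. We obtain
\begin{align*}
e(d_k)&=e(d_{k-1})*\bigl(\mathbf 1+(q-1)\,u\,w_k\bigr),\\
e'(q^{-k}d_k)&=e'(q^{1-k}d_{k-1})*\bigl(\mathbf 1+(q-1)\,q^{-k}a_kw_k\bigr).
\end{align*}
Iterate over $k=1,\dots,L$. It follows that the left hand sides of (\ref{sum1})
and (\ref{sum2}) are the components in $N$ variables of
$$
e'(-1)*e(d_L)\qquad\mbox{and}\qquad e(-1)*e'(q^{-L}d_L).
$$

The Bethe equations say that
$d_L(u_j)\prod_{i\ne j}f(u_i,u_j)=\ka\prod_{i\ne j}f(u_j,u_i)$. Multiply them over
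$j\in S$. The factors with both indices in $S$ are nonzero and cancel, so
$$
\prod_{j\in S}d_L(u_j)\prod_{i\notin S,\ j\in S}f(u_i,u_j)=
\ka^{|S|}\prod_{i\notin S,\ j\in S}f(u_j,u_i).
$$
Summing over $|S|=n$ gives $1^{(N-n)}*d_L^{(n)}=\ka^n\binom Nn_q$. The two
components are therefore
$$
\sum_{n=0}^N(-1)^{N-n}q^{\binom{N-n}{2}}\binom Nn_q\ka^n,\qquad
\sum_{n=0}^N(-1)^{N-n}q^{\binom n2}\binom Nn_q(\ka q^{-L})^n .
$$
The $q$-binomial theorem completes the proof. \qed

\begin{lemma}\label{inO}
We have $T(v)\psi=\tau(v)\psi$ in $V\otimes\Oo[v]$. The linear span of the $\psi_x$
contains $1$. If $\ka=1$, then $\sum_x\psi_x=0$.
\end{lemma}
\pf The pairs $(Q,P)$ with distinct $u_i$ and $\Delta U\ne0$ form a dense open
set. Theorem~\ref{aba} and Lemma~\ref{sums} apply at all points over this set. By
Lemma~\ref{dense}$(i)$, the identity $T(v)W=\tau(v)W$ holds over $\tR$, and so do
(\ref{sum1}) and (\ref{sum2}) multiplied by $\Delta U$.

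Cancel $\Delta$, pass to $\Oo$, and divide by $U$. We obtain the eigenvalue
equation, and formulas (\ref{sum1}), (\ref{sum2}) with $\psi_x$ in place of $F_x$
and $a_k=1$. The right hand side of (\ref{sum2}) is a nonzero number by
(\ref{twist}). For $\ka=1$ the right hand side of (\ref{sum1}) is zero, while
$u_1\cdots u_N=\pm Q_0$ is invertible. \qed

\subsection{Proof of Theorem~\ref{main}}

\begin{lemma}\label{generate}
In $\Oo$, the elements $Q_0,\dots,Q_{N-1}$ and $P_1,\dots,P_{M-1}$ are polynomials
in the coefficients of $\tau$. The coefficients of these polynomials are rational
functions of $\ka$, regular on the set $(\ref{twist})$.
\end{lemma}
\pf The coefficient of $u^L$ in $\tau$ is $\ka q^N+q^L$. For $0\le k<N$, compare
the coefficients of $u^{L+k}$ in (\ref{TQ}). This expresses
$$
(1-q^{N-k})(\ka q^k-q^L)\,Q_k
$$
in terms of $\tau$ and the $Q_{k'}$ with $k'>k$. For $1\le l<M$, compare the
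coefficients of $u^{N+l}$ in (\ref{wr}). This expresses $(\ka q^{-l}-1)P_l$ in
terms of $Q$ and the $P_{l'}$ with $l'>l$. The numerical factors are nonzero by
(\ref{twist}). \qed

\begin{lemma}\label{span}
The coefficients of $\tau$ generate $\Oo$, and the $\psi_x$ span $\Oo$.
\end{lemma}
\pf Let $\mathcal A\subset\Oo$ be the subalgebra generated by the coefficients of
$\tau$, and let $I$ be the span of the $\psi_x$. By Lemma~\ref{inO}, the space $I$
is an $\mathcal A$-module containing $1$. Hence $\mathcal A\subset I$, and
$\mathcal A$ is finite-dimensional.

The element $Q_0$ lies in $\mathcal A$ and is invertible in $\Oo$. Multiplication
by $Q_0$ is thus injective on $\mathcal A$, and therefore bijective. By
(\ref{values}), $P_0$ is a constant multiple of $Q_0^{-1}$, so $P_0\in\mathcal A$.
Lemma~\ref{generate} now gives $\mathcal A=\Oo$. Hence $I=\Oo$. \qed

\begin{lemma}\label{count}
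If $\ka\ne1$, then $\dim\Oo=\binom LN$.
\end{lemma}
\pf Give $Q_k$ and $P_l$ the degrees $N-k$ and $M-l$. The $L$ lower coefficients
of $\ph$ are then homogeneous of degrees $1,\dots,L$. Suppose that they all
vanish at $(Q,P)$, and let $k,l$ be the orders of $Q,P$ at $u=0$. The coefficient
of $u^{k+l}$ in (\ref{wr}) is
$$
q^{-l}(\ka-q^{N-k+l})\,Q_kP_l .
$$
It is nonzero because $0\le N-k+l\le L$. Hence $k+l=L$, that is, $Q=u^N$ and
$P=u^M$.

So the lower coefficients of $\ph$ form a homogeneous system of parameters of
$\R$. The ring $\R$ is therefore free over the subring which they generate, of
rank $L!/(N!\,M!)$. Every fiber has this dimension. \qed

\medskip
\noindent{\sf Proof of Theorem~\ref{main}.} The operator $T(1/q)$ is invertible by
(\ref{TG}). Since the $\psi_x$ span $\Oo$, multiplication by $\tau(1/q)$ is
surjective on $\Oo$, so this element is invertible. At $v=1/q$ we have
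$d\epsilon/dv=q^2/(1-q)$. Hence (\ref{TG}) and Lemma~\ref{inO} give
$\G\psi=\E\psi$. With Lemma~\ref{span} this proves $(i)$.

Part $(ii)$ follows from Lemmas~\ref{span} and \ref{count}. It implies that, for
$\ka\ne1$, the operator $\G$ is conjugate to the transpose of multiplication by
$\E$ in $\Oo$. Thus
\begin{equation}\label{charpoly}
\det(t-\G)=\prod_s(t-\E(s))^{m(s)},\qquad\ka\ne1 .
\end{equation}

To prove $(iii)$, write $\Oo_1$ for the algebra with $\ka=1$. Lemmas~\ref{inO} and
\ref{span} give $\dim\Oo_1\le\binom LN-1$, and it remains to prove the opposite
inequality. There are finitely many solutions for $\ka=1$. Choose a closed ball
$\mathcal B$ in the space of pairs $(Q,P)$ containing them in its interior. We have
$L$ equations in $L$ unknowns. By conservation of multiplicity, for $\ka$ near $1$
the solutions in $\mathcal B$ have total multiplicity $\dim\Oo_1$.

Consider a sequence of solutions $s$ outside $\mathcal B$, with $\ka\to1$ and
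$\ka\neq1$. Since $\psi(s)\ne0$, the coefficients of $\tau$ at $s$ are eigenvalues
of the coefficients of $T(v)$, so they stay bounded. By Lemma~\ref{generate}, all
coefficients of $Q$ and $P$ except possibly $P_0$ stay bounded. A convergent
subsequence would give a solution for $\ka=1$ outside the interior of
$\mathcal B$. Hence $P_0\to\infty$.

Divide (\ref{wr}) by $P_0$. Every limit point of the polynomials $Q$ satisfies
$Q(u)=q^NQ(u/q)$, and therefore $Q\to u^N$. By (\ref{TQ}),
$$
\tau(v)\ \to\ q^N(v-1)^L+(qv-1)^L .
$$
As $L\ge2$, formula (\ref{energy}) shows that $\E(s)\to0$.

Thus, for $\ka$ near $1$, all solutions outside $\mathcal B$ have $\E(s)$ close to
$0$. But $0$ is a simple root of the characteristic polynomial of $\G$ at $\ka=1$.
By (\ref{charpoly}), these solutions have total multiplicity at most one.
Lemma~\ref{count} gives $\dim\Oo_1\ge\binom LN-1$. \qed

\medskip
\noindent{\sf Proof of Corollary~\ref{cor}.} Consider the map $\Oo^*\to V$ which
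sends $\eta$ to $\sum_x\eta(\psi_x)|x\rangle$. By Theorem~\ref{main} it is
injective. Its image is $V$ if $\ka\ne1$, and the space $V_0$ of functions with zero
sum if $\ka=1$. It intertwines the transposes of multiplication by $\tau(v)$ and by
$\E$ with $T(v)$ and $\G$. Decomposing $\Oo$ into local rings gives $(iii)$.

Since the coefficients of $\tau$ generate $\Oo$, their common eigenvectors in
$\Oo^*$ are the multiples of the evaluations at solutions, and they separate the
solutions. This gives $(i)$, and also $(ii)$ for $\ka\ne1$. Let $\ka=1$. A common
eigenfunction of the $T(v)$ is an eigenfunction of $\G$ by (\ref{TG}). The operator
$\G$ is zero on the constants and invertible on $V_0$. Hence this function is
constant or lies in $V_0$. \qed

\subsection{Proof of Proposition~\ref{dictionary}}\label{pfdict}

For a monic $Q$ of degree $N$ and a rational function $Y$, put
$$
h(u)=\frac{\gamma\,(u-1)^L}{q^NQ(u)Q(u/q)},\qquad
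\delta Y(u)=\ka q^{-N}Y(u/q)-Y(u).
$$
The pair $(Q,P)$ is a solution if and only if $\delta(P/Q)=h$.

\begin{lemma}\label{poles}
Suppose that $h-\delta(R/Q)$ has no poles in $\C$ for some polynomial $R$ of degree
less than $N$. Then $(Q,P)$ is a solution for some $P$.
\end{lemma}
\pf The difference is a polynomial of degree at most $M-N$, and it is zero if
$M<N$. The operator $\delta$ multiplies $u^m$ by $\ka q^{-N-m}-1$, which is nonzero
for $0\le m\le M-N$. Hence $h=\delta(P/Q)$ for a polynomial $P$ of some degree
$l\le\max(M,N-1)$. Thus (\ref{wr}) holds with $\ph=(u-1)^L$. Comparing degrees gives
$l\ge M\ge1$, so $\ka q^{-l}\ne1$. Comparing leading terms now shows that $l=M$ and
that $P$ is monic. \qed

\medskip
\noindent{\sf Proof of Proposition~\ref{dictionary}.} Let $(Q,P)$ be nonsingular,
with simple roots $u_i$. They are nonzero by Lemma~\ref{unit}, so they satisfy
(\ref{bethe}). If $Q(1/q)=0$, then (\ref{wr}) at $u=1$ gives $P(1/q)=0$, contrary to
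Lemma~\ref{unit}. Hence the roots form an admissible set. They determine $\tau$ by
(\ref{TQ}), and then $P$ by Lemma~\ref{span}.

Conversely, take an admissible set. If $u_i=qu_j$, then the $i$-th Bethe equation
shows that $qu_i$ is also a root. Repeating this would produce infinitely many
roots. Hence $h$ has simple poles at the $2N$ distinct points $u_i$, $qu_i$. The
Bethe equations say that
$$
\Res_{qu_i}h=-\ka q^{1-N}\Res_{u_i}h .
$$
Lemma~\ref{poles} therefore applies to $R/Q=-\sum_i(\Res_{u_i}h)/(u-u_i)$. \qed

\section{A singular solution}\label{singular}

The first example of the Introduction shows that multiple solutions occur for
$\ka=1$. Singular solutions occur as well, so Theorem~\ref{regular} is needed for
the exclusion process itself.

\begin{proposition}
Let $L=8$, $N=3$, $\ka=1$. The equation
\begin{equation}\label{qeq}
q^6(1+q-q^2)=q^2+q-1
\end{equation}
has a root in $(0,1)$. For such a root there is a solution with
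$Q=(u-1)(u-1/q)(u-b)$, where $b=1/(1+q)$.
\end{proposition}
\pf The left hand side of (\ref{qeq}) minus the right hand side equals $1$ at $q=0$.
At $q=1$ it vanishes and has derivative $2$. So it has a root in $(0,1)$. For such a
root the points $1/q,\,1,\,q,\,b,\,qb$ are distinct, and
$$
h(u)=\frac{\gamma\,(u-1)^6}{(u-1/q)(u-q)(u-b)(u-qb)} .
$$
Let $R/Q$ have the residues $-\Res_{1/q}h$, $\,-q^{-2}\Res_{1/q}h$, $\,-\Res_bh$ at
$1/q$, $1$, $b$ respectively. Then $h-\delta(R/Q)$ is regular at these three points.
It is regular at $q$ and at $qb$ if
$$
\Res_qh=-q^{-4}\Res_{1/q}h,\qquad \Res_{qb}h=-q^{-2}\Res_bh .
$$
Since $(1-qb)/(1-b)=1/q$, each of these conditions reduces to $q^6(1-q^2b)=q-b$,
which is (\ref{qeq}). Apply Lemma~\ref{poles}. \qed

\medskip
By Corollary~\ref{cor}, this solution gives a nonconstant eigenfunction which is not
a linear combination of the Bethe functions of admissible sets.

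\end{document}
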